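\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lie}{\mathcal{L}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Lines of flux conservative fields: volume preserving schemes that keep symmetries and flux surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known volume preserving integrators for general divergence free fields single out a set of coordinate axes, and so lose most symmetries of the field. We show that this can be avoided. First, any Runge--Kutta step becomes exactly volume preserving when it is preceded by a radial rescaling, which is fixed by one scalar equation. The resulting scheme keeps its order, is valid at the nulls of the field, and commutes with every linear change of coordinates. On localised fields a nonlocal version commutes with every affine map. Second, for any closed group of Euclidean motions, including the space groups of periodic fields, we construct schemes of arbitrary order that preserve at once the volume, the symmetries, the reversing symmetries and any set of independent invariant first integrals. A step requires finitely many integrals and implicit equations, and no differential equation is solved exactly. Closed formulas are given for the first scheme when the field is a Fourier sum, and consequences for ABC flows are derived.
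\end{abstract}

\section{Introduction}

Transport in a steady incompressible flow, or in a magnetised plasma, is organised by the field lines. These are typically chaotic in some regions and lie on invariant surfaces in others, and one has to follow them for a long time to tell the two behaviours apart. The exact flow preserves volume and therefore has no attractor. A scheme that violates this constraint may create one, and then shows a transport that the field does not have.

With this in mind, Leoncini, Agullo, Muraglia and Chandre \cite{LAMC} wrote the equations of the lines locally in Hamiltonian form and applied a symplectic scheme to them. Their tracers switch between up to twenty four Hamiltonians, attached to Cartesian frames chosen in advance, and the nulls of the field are excluded. Other volume preserving schemes rest on a splitting into planar fields \cite{FS,FC} or on generating functions \cite{Shang,Quispel}. They also treat the coordinates one after the other, a limitation pointed out in \cite{Bog}. Runge--Kutta methods need no axes, but neither they nor any other B-series method, apart from the exact flow, can preserve volume for all fields \cite{CM,IQT}. Aromatic methods were proposed as a way out \cite{MV}. Some of them preserve volume up to a finite order \cite{Bog}, but aromatic Runge--Kutta methods cannot do so exactly \cite{LMMV}, and the search continues \cite{BMV}.

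The choice of axes matters because volume is seldom the only constraint. In the ABC flow with equal coefficients, for instance, the nulls are joined by straight field lines which owe their existence to threefold rotations \cite{Dombre}. A scheme that breaks these rotations has no reason to keep the connections. Likewise, a first integral confines the lines to flux surfaces, which a volume preserving scheme may destroy. Preserving volume together with an integral is a problem posed by McLachlan and Quispel. Its history is told by McKeon and Hegarty \cite{MH}, who solve it for a class of canonical Hamiltonian systems. We know of no earlier scheme that preserves both volume and an arbitrary group of symmetries, even a finite one, for general fields.

In this paper we construct such schemes, in any dimension and of any order. We work with the convention of \cite{FS,Shang,Quispel}: a step may involve finitely many derivatives, definite integrals and finite dimensional implicit equations. The first construction is a single formula that commutes with the whole linear group (Theorem~\ref{th:radial}). The second handles translations, screw motions, reversing symmetries and first integrals together (Theorem~\ref{th:main} and Corollary~\ref{cor:euclid}).

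Several ingredients are classical. Correcting a Jacobian by one dimensional transports goes back to Knothe \cite{Knothe} and Moser \cite{Moser}, and the schemes of Shang and Quispel integrate a Jacobian condition along a coordinate axis \cite{Shang,Quispel}. Moser's theorem also has a well known equivariant version (see for instance \cite{BBK}), but its proof integrates a general vector field, which is the very task at hand. What we add is an equivariant correction that only moves points along explicitly known curves, including near points with a nontrivial stabiliser.

The paper is organised as follows. Section~\ref{sec:basic} describes the transport of volume along a known flow. Section~\ref{sec:radial} gives the scheme without axes, and Section~\ref{sec:sym} deals with general symmetries and first integrals. We discuss the use of numerical data in Section~\ref{sec:data}, and turn to ABC flows and Poincar\'e sections in Section~\ref{sec:appl}.

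\section{Basic equations}\label{sec:basic}

\subsection{Field lines and one step methods}

Let $M$ be a manifold of dimension $n$ with a positive density $\mu$. The main case is $M=\R^n$, $\mu=dx$. All objects are smooth. In a chart a density reads $\sigma=s\,dx$, and its Lie derivative along a field $V$ is $\Lie_V\sigma=\dv(sV)\,dx$. In particular $\Lie_V(f\sigma)=\Lie_{fV}\sigma$ for any function $f$. We consider a field $B$ satisfying the flux condition
\begin{equation}
\Lie_B\mu=0 .
\end{equation}
Its lines are the orbits of the flow $e^{tB}$. The field may vanish anywhere.

A \emph{method} on an open set $U$ is a smooth map $(h,x)\mapsto\varphi_h(x)$, defined near $\{0\}\times U$, with $\varphi_0=\mathrm{id}$. It has order $p\ge1$ if $\varphi_h=e^{hB}+O(h^{p+1})$ on compact sets. By Taylor's formula in $h$, the same estimate then holds for all derivatives in $x$. Compositions and inverses of methods are methods, the latter by the implicit function theorem. Identities between methods are meant for small $h$, uniformly on compact sets. We write
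\[
\varphi_h^*\mu=J_h\,\mu ,\qquad J_h=1+O(h^{p+1}).
\]
The method preserves volume if $J_h=1$.

A diffeomorphism $g$ is a symmetry if $g_*B=B$, and a reversing symmetry if $g_*B=-B$. A method preserves it if $g\varphi_hg^{-1}=\varphi_h$ in the first case, and if $g\varphi_hg^{-1}=\varphi_h^{-1}$ in the second.

\subsection{Transport along a known flow}

Let $V$ be an auxiliary field whose flow $F_s$ is known. It need not be divergence free and it may have zeros. Given a positive density $\omega$ and a density $\alpha$, we move each point along $V$ according to
\begin{equation}\label{eq:T}
T(x)=F_{\tau(x)}(x),\qquad \int_0^{\tau(x)}(F_s^*\omega)(x)\,ds=\alpha(x).
\end{equation}
This is one scalar equation for $\tau(x)$. Its left side increases strictly with $\tau$, so the solution is unique. It follows that $\tau=0$ where $\alpha=0$, and that $T$ commutes with any diffeomorphism preserving $V$, $\omega$ and $\alpha$. If $\omega$ and $\alpha$ depend smoothly on $h$ and $\alpha=O(h^q)$ with $q\geq1$, the implicit function theorem gives a smooth solution
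\begin{equation}\label{eq:tau}
\tau=\alpha/\omega+O(h^{2q}).
\end{equation}

\begin{lemma}\label{lem:T}
If $\omega+\Lie_V\alpha$ is positive, then $T$ is a local diffeomorphism and $T^*\omega=\omega+\Lie_V\alpha$.
\end{lemma}

\begin{proof}
Put $w_s=F_s^*\omega$, so that $\partial_sw_s=\Lie_Vw_s$. Applying $\Lie_V$ to the equation for $\tau$ gives
\[
\Lie_V\alpha=(V\tau)\,w_\tau+\int_0^\tau\partial_sw_s\,ds=(1+V\tau)\,w_\tau-\omega .
\]
Hence $1+V\tau>0$. Since $V(F_s(x))=DF_s(x)V(x)$, we have $DT=DF_\tau\circ(\mathrm{id}+V\otimes d\tau)$. The second factor has determinant $1+V\tau$. Thus $T^*\omega=(1+V\tau)w_\tau=\omega+\Lie_V\alpha$.
\end{proof}

These transports can be chained. Suppose that the densities
\begin{equation}\label{eq:chain}
\omega_j=\omega_{j-1}+\Lie_{V_j}\alpha_j,\qquad j=1,\dots,N,
\end{equation}
and $\omega_0$ are positive, and let $T_j$ be the map (\ref{eq:T}) built from $V_j$, $\omega_{j-1}$ and $\alpha_j$. Then
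\begin{equation}\label{eq:comp}
(T_1\circ\dots\circ T_N)^*\omega_0=\omega_N .
\end{equation}
Each $\omega_j$ is known in advance. It does not depend on the solutions of the other scalar equations.

\subsection{Volume preserving splitting}

As a first consequence, the pieces of a splitting need not be divergence free.

\begin{proposition}\label{prop:split}
Let $B=\sum_{j=1}^Na_jV_j$, where the flows of the $V_j$ are known. Take $\omega_0=\mu$ and $\alpha_j=ha_j\mu$ in (\ref{eq:chain}). Then $\Phi_h=T_1\circ\dots\circ T_N$ is a volume preserving method of order one. It preserves every common first integral of the $V_j$, and commutes with every diffeomorphism that preserves $\mu$ and each $a_j$ and $V_j$.
\end{proposition}

\begin{proof}
We have $\omega_j=\mu+O(h)$ and $\omega_N=\mu+h\Lie_B\mu=\mu$, so (\ref{eq:comp}) gives $\Phi_h^*\mu=\mu$. By (\ref{eq:tau}), $T_j=\mathrm{id}+ha_jV_j+O(h^2)$, which gives the order. The last claims hold for each $T_j$.
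\end{proof}

Composing $\Phi_h$ with its adjoint $\Phi_{-h}^{-1}$ in the usual way \cite{Yoshida,HLW} yields any order and keeps these properties.

For $V_j=\partial/\partial x_j$ one obtains a triangular scheme of the kind found in \cite{Shang,Quispel}. Suppose instead that $B$ has a first integral $I$ and is given as $B=S\nabla I$, with $S(x)$ skew symmetric \cite{MQR}. Then
\[
B=\sum_{i<j}S_{ij}V_{ij},\qquad V_{ij}=\frac{\partial I}{\partial x_j}\frac{\partial}{\partial x_i}-\frac{\partial I}{\partial x_i}\frac{\partial}{\partial x_j},
\]
a splitting that is classical when only $I$ is to be preserved \cite{MQ}. Each $V_{ij}$ is a Hamiltonian field with one degree of freedom, so it is integrable by quadrature. The proposition gives schemes that preserve both $I$ and the volume, critical points of $I$ included.

Symmetries are harder, because they permute the obvious choices of the $V_j$, and thus change the order of the factors in $\Phi_h$. We need auxiliary fields that are invariant one by one.

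\section{A scheme without axes}\label{sec:radial}

\subsection{Radial correction}

The radial field is invariant under all linear maps, and it turns out to be sufficient. To cover axial geometries at the same time, we write $x=(\xi,\eta)\in\R^{n-m}\times\R^m$ with $1\le m\le n$, and rescale $\eta$ only. For $m=n$ there is no variable $\xi$. Let $\varphi_h$ be any Runge--Kutta method of order $p$, and $J_h=\det D\varphi_h$. We set
\begin{equation}\label{eq:radial}
\Phi_h(\xi,\eta)=\varphi_h(\xi,\lambda\eta),\qquad\text{where}\qquad
m\int_0^{\lambda}J_h(\xi,s\eta)\,s^{m-1}ds=1 .
\end{equation}

\begin{theorem}\label{th:radial}
For every divergence free field $B$ on $\R^n$, (\ref{eq:radial}) is a volume preserving method of order $p$. If $DB$ is bounded, $\Phi_h$ is a diffeomorphism of $\R^n$ for small $h$. For every map $g(\xi,\eta)=(L\xi+b,K\eta)$, with $L$ and $K$ invertible, one has
\begin{equation}\label{eq:cov}
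\Phi_h^{g_*B}=g\circ\Phi_h^{B}\circ g^{-1}.
\end{equation}
In particular, for $m=n$ the scheme commutes with all of $GL(n,\R)$.
\end{theorem}

\begin{proof}
On compact sets $J_h=1+O(h^{p+1})$. The integral in (\ref{eq:radial}) is smooth in $(h,x,\lambda)$, also at $\eta=0$, and its derivative in $\lambda>0$ is positive. So $\lambda$ is smooth and $\lambda=1+O(h^{p+1})$, which gives the order.

Let $\Lambda(x)=(\xi,\lambda\eta)$ and $E=\eta\cdot\nabla_\eta$. Then $\det D\Lambda=\lambda^{m-1}(\lambda+E\lambda)$. We apply $E$ to the equation for $\lambda$, use $E[J_h(\xi,s\eta)]=s\,\partial_s[J_h(\xi,s\eta)]$, and integrate by parts:
\[
0=m\,J_h(\Lambda x)\lambda^{m-1}E\lambda+m\bigl(\lambda^mJ_h(\Lambda x)-1\bigr).
\]
This says that $J_h(\Lambda x)\det D\Lambda=1$, that is, $\det D\Phi_h=1$.

If $DB$ is bounded, then $D\varphi_h-\mathrm{id}=O(h)$ uniformly on $\R^n$. Hence $\varphi_h$ is a diffeomorphism and $J_h$ lies between two positive constants. Then $\lambda$ is defined everywhere, and $\Lambda$ has the smooth inverse
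\begin{equation}\label{eq:inv}
\Lambda^{-1}(\xi,\eta)=(\xi,\bar J^{1/m}\eta),\qquad \bar J=m\int_0^1J_h(\xi,s\eta)s^{m-1}ds .
\end{equation}

Finally, Runge--Kutta methods satisfy (\ref{eq:cov}) for all affine maps, so $J_h^{g_*B}\circ g=J_h^B$. As $g$ commutes with the rescalings of $\eta$, the equation for $\lambda$ is the same at $x$ for $B$ and at $gx$ for $g_*B$.
\end{proof}

Every symmetry of the form $g$ is thus preserved. With $m=n$ these are all the linear symmetries, which need not be known in advance or form a compact group. With $n=3$ and $m=2$ they include all rotations, translations and screw motions about the axis $\eta=0$.

For reversing symmetries we use $\hat\Phi_h=\Phi_{-h/2}^{-1}\circ\Phi_{h/2}$. This method has order at least $p$, preserves volume, satisfies (\ref{eq:cov}), and obeys $\hat\Phi_{-h}=\hat\Phi_h^{-1}$. Since $\hat\Phi^{-B}_h=\hat\Phi^B_{-h}$, the relation $g_*B=-B$ implies $g\hat\Phi_hg^{-1}=\hat\Phi_h^{-1}$.

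\subsection{Removing the origin}

For $m=n$ the only choice left in (\ref{eq:radial}) is the origin. A localised field provides one of its own. Suppose that $B\ne0$ and
\begin{equation}\label{eq:loc}
\int(1+|x|)\,|B|^2dx<\infty .
\end{equation}
Let $Q=\int BB^{T}dx$, let $Q^+$ be its pseudo-inverse, and put
\[
w=B^TQ^+B,\qquad x_B=\frac{1}{\operatorname{rank}Q}\int x\,w(x)\,dx .
\]

\begin{corollary}\label{cor:affine}
On the nonzero divergence free fields satisfying (\ref{eq:loc}), the scheme (\ref{eq:radial}) with $m=n$ and origin $x_B$ is volume preserving, has order $p$, and satisfies (\ref{eq:cov}) for every invertible affine map $g$.
\end{corollary}

\begin{proof}
The kernel of $Q$ consists of the vectors orthogonal to all values of $B$. So $B(x)=Q\zeta$ for some $\zeta$, and $w(x)=\zeta^TQ\zeta$. Also $\int w\,dx=\operatorname{tr}(Q^+Q)=\operatorname{rank}Q$. For $gx=Lx+b$, the field $g_*B$ has the matrix $Q'=|\det L|\,LQL^T$, and $LB(x)=Q'\zeta'$ with $\zeta'=L^{-T}\zeta/|\det L|$. Hence $w'(gx)=w(x)/|\det L|$ and $x_{g_*B}=g\,x_B$. In coordinates centred at these two points $g$ is linear, and Theorem~\ref{th:radial} applies.
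\end{proof}

Affine equivariance and exact volume preservation are therefore compatible on these fields. The scheme is not local, since it uses the field away from the tracer. It is thus not an aromatic method in the sense of \cite{MV}.

\section{Dealing with symmetries and flux surfaces}\label{sec:sym}

The radial correction does not respect the periodicity of a box, nor a general first integral. We now replace it by several corrections, each confined to a region where a suitable radial field exists.

Let $G$ be a unimodular Lie group that acts properly on $M$ and preserves $\mu$ and $B$. Compact groups qualify, and so do closed groups of Euclidean motions (see Sec.~\ref{sec:scheme}). Let $I:M\to\R^k$, $k\geq0$, be a $G$-invariant map whose components are first integrals of $B$. Let $U$ be an invariant open set on which $dI$ has rank $k$, and let $\Omega=G\cdot C$ with $C\subset U$ compact. For a periodic field and $k=0$ we may take $\Omega=U=\R^n$.

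A proper action admits an invariant Riemannian metric \cite{Palais}. All our maps will commute with $G$, so estimates on a compact set hold uniformly on its saturation by $G$. Such a saturation is closed, and we call it \emph{$G$-compact}.

\subsection{Flux defect of a step}

Let $\varphi_h$ be a method of order $p$ on $U$ that commutes with $G$ and preserves $I$. We define
\begin{equation}\label{eq:X}
X_h=\int_0^hJ_t\,Z_t\,dt,\qquad Z_t=(D\varphi_t)^{-1}\bigl(\partial_t\varphi_t-B\circ\varphi_t\bigr).
\end{equation}
This field is $G$-invariant. It is $O(h^{p+1})$, because $Z_t=O(t^p)$. From $I\circ\varphi_t=I$ we get $dI(Z_t)=dI(\partial_t\varphi_t-B\circ\varphi_t)=0$, so $X_h$ is tangent to the level sets of $I$.

The derivative of $\varphi_t^*\mu$ in $t$ is its Lie derivative along $(D\varphi_t)^{-1}\partial_t\varphi_t=Z_t+\varphi_t^*B$. The term $\varphi_t^*B$ contributes $\varphi_t^*\Lie_B\mu=0$. What remains is $\Lie_{Z_t}(J_t\mu)=\Lie_{J_tZ_t}\mu$, and so
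\begin{equation}\label{eq:defect}
\varphi_h^*\mu=\mu+\Lie_{X_h}\mu .
\end{equation}
In view of (\ref{eq:comp}), it remains to write $\Lie_{X_h}\mu$ as a sum of terms $\Lie_{V_j}\alpha_j$, with invariant fields $V_j$ whose flows are known. The field $X_h$ itself need not be a combination of the $V_j$.

\subsection{Locality}\label{sec:tubes}

We use the slice theorem for proper actions \cite{Palais}. A point with stabiliser $H$, which is compact, has arbitrarily small invariant neighbourhoods of the form $G\times_HS$, called tubes. Here $S$ is a ball in an orthogonal representation of $H$, and $G\times_HS$ is the quotient of $G\times S$ by $(g,s)\sim(g\gamma^{-1},\gamma s)$, $\gamma\in H$.

Invariant objects on a tube reduce to objects on $S$. Let $dg$ be a Haar measure, of mass one if $G$ is compact. The projection $G\times S\to G\times_HS$ is a proper submersion. So an $H$-invariant density $\bar\sigma$ on $S$ defines a smooth $G$-invariant density $\sigma$ on the tube by
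\begin{equation}\label{eq:corr}
\int u\,\sigma=\int_S\Bigl(\int_Gu(gs)\,dg\Bigr)\bar\sigma
\end{equation}
for all compactly supported $u$. This correspondence sends positive densities to positive densities and commutes with multiplication by invariant functions. Every invariant density is such a function times a fixed positive one, so the correspondence is a bijection. An $H$-invariant field $V$ on $S$, with flow $F_t$, extends to the invariant field on the tube with flow $gs\mapsto gF_t(s)$. By (\ref{eq:corr}), $\Lie_V\sigma$ then corresponds to $\Lie_V\bar\sigma$.

Around a point of $U$ we can adapt the slice to $I$. Since $I$ is constant on orbits, its restriction to $S$ is an $H$-invariant submersion. Let $W$ be the kernel of its differential at the centre, and $\pi_W$ the orthogonal projection on $W$. The map $s\mapsto(\pi_Ws,I(s))$ is an equivariant local diffeomorphism. After shrinking the slice we may thus assume that
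\begin{equation}\label{eq:adapted}
S=D\times P,\qquad I(x,y)=y,
\end{equation}
where $D\subset W$ and $P\subset\R^k$ are balls and $H$ acts on $D$ only. We call such a tube adapted.

\subsection{Splitting a density}

We say that a linear space of invariant densities is \emph{split} if its elements can be written as
\begin{equation}\label{eq:splitdef}
\sigma=\sum_{j=1}^N\Lie_{V_j}\alpha_j
\end{equation}
under the following two conditions.
\begin{enumerate}
\item The $V_j$ are fixed invariant fields, each defined on an invariant open set. The flow of each is a dilation or a translation of some of the coordinates in nested tube and polar charts.
\item Each $\alpha_j$ is an invariant density, supported in a fixed $G$-compact subset of the domain of $V_j$. It is obtained linearly from $\sigma$ by finitely many changes of chart, multiplications by fixed functions and integrations.
\end{enumerate}
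These operations keep the smooth dependence on parameters.

\begin{lemma}\label{lem:split}
For any compact Lie group $H$, the following spaces are split:
\begin{itemize}
\item[(a)] the invariant densities of zero integral, supported in a fixed compact set, on an open ball $D\subset\R^d$ centred at $0$ on which $H$ acts orthogonally;
\item[(b)] the invariant densities of zero integral on a closed connected manifold of dimension $d\ge1$ on which $H$ acts.
\end{itemize}
\end{lemma}

\begin{proof}
We argue by induction on $d$, for all compact groups at once.

\emph{Statement (a).} For $d=0$ we have $\sigma=0$. Otherwise write $\sigma=s(x)\,dx$, with support in a closed ball $|x|\le\rho$ contained in $D$. If $d=1$ and $H$ acts trivially, take $V=\partial/\partial x$ and $\alpha=(\int_{-\rho}^xs)\,dx$.

In the remaining cases use polar coordinates $x=r\theta$. Fix a function $b(r)$, compactly supported in $(0,\rho)$, with $\int b\,r^{d-1}dr=1$, and put
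\[
q(\theta)=\int_0^\rho s(r\theta)r^{d-1}dr,\qquad s_0(x)=s(x)-b(r)q(\theta),\qquad
a(x)=\int_0^1s_0(tx)\,t^{d-1}dt .
\]
These functions are invariant and smooth, since $b$ vanishes near $0$. An integration by parts gives $\dv(a\,x)=s_0$. Moreover
\[
a(r\theta)=r^{-d}\int_0^rs_0(t\theta)\,t^{d-1}dt
\]
vanishes for $r\geq\rho$, by the choice of $q$. So $s_0\,dx=\Lie_{V}(a\,dx)$ has the required form, with $V=x\cdot\nabla$.

The function $q$ has zero integral over the unit sphere. If $d=1$, some element of $H$ acts by $x\mapsto-x$. Then $q$ is even, hence zero, and we are done. If $d\ge2$, statement (b) in dimension $d-1$ gives $q\,d\theta=\sum_j\Lie_{W_j}\beta_j$. Letting each $W_j$ act on $\theta$ at fixed $r$, we obtain
\[
b(r)q(\theta)\,dx=\sum_j\Lie_{W_j}\bigl(b(r)r^{d-1}dr\otimes\beta_j\bigr).
\]

\emph{Statement (b).} Cover the manifold by finitely many tubes, with a subordinate invariant partition of unity $\chi_i$. Join two tubes by an edge if they meet. This graph is connected, and we choose a rooted spanning tree in it. For each tube $i$ other than the root, fix an invariant density $\kappa_i$ of integral one, compactly supported in the intersection of the tube with its parent. Let $m_i$ be the sum of the numbers $\int\chi_l\sigma$ over $i$ and all its descendants $l$. At the root $m_i=\int\sigma=0$, and we put $\kappa_i=0$. The invariant densities
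\[
\sigma_i=\chi_i\sigma-m_i\kappa_i+\sum_{l\text{ child of }i}m_l\kappa_l
\]
add up to $\sigma$. Each has zero integral and is supported in a fixed compact subset of its tube. By (\ref{eq:corr}), $\bar\sigma_i$ has zero integral on the slice, which is a ball of dimension at most $d$. We apply (a) to it, with the stabiliser as the group, and extend the result to the tube.
\end{proof}

\subsection{Volume preserving scheme}\label{sec:scheme}

Cover $\Omega$ by finitely many adapted tubes contained in $U$. Choose invariant functions $\chi_i$, with $G$-compact supports in these tubes, such that $\chi=\sum_i\chi_i$ equals one near $\Omega$. Let $X$ be an invariant field tangent to the level sets of $I$, and put $X_i=\chi_iX$ and $\sigma_i=\Lie_{X_i}\mu$. On the slice (\ref{eq:adapted}), write $\bar\sigma_i=\bar\sigma_{i,y}\otimes dy$. We claim that
\begin{equation}\label{eq:zero}
\int_D\bar\sigma_{i,y}=0\qquad\text{for every }y\in P .
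\end{equation}

To see this, choose a compactly supported function $u$ on the tube with $\int_Gu(gx)\,dg=1$ near the support of $\chi_i$. One obtains it by dividing a suitable bump function by its integral over $G$ and multiplying by an invariant cut-off. That integral is an invariant function because $G$ is unimodular. For any smooth $f$ on $P$, Eq.~(\ref{eq:corr}) and $dI(X_i)=0$ give
\[
\int_Sf(I)\,\bar\sigma_i=\int u\,f(I)\,\Lie_{X_i}\mu=-\int f(I)\,(X_iu)\,\mu
=-\int_Sf(I)\Bigl(\int_G(X_iu)(gs)\,dg\Bigr)\bar\mu .
\]
As $X_i$ is invariant, the inner integral is the derivative of $\int_Gu(gx)\,dg$ along $X_i$, which is zero. This proves (\ref{eq:zero}).

We may now apply Lemma~\ref{lem:split}(a) to $-\bar\sigma_{i,y}$, with $y$ as a parameter. The fields it provides act on $D$ only, so their extensions to the tube preserve $I$. Summing over the tubes and taking $X=X_h$, we get
\begin{equation}\label{eq:final}
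-\Lie_{\chi X_h}\mu=\sum_{j=1}^N\Lie_{V_j}\alpha_j .
\end{equation}
The $\alpha_j$ are invariant, have fixed $G$-compact supports, and are linear in $X_h$. In particular they are $O(h^{p+1})$ together with their derivatives.

\begin{theorem}\label{th:main}
Let $G$, $I$, $U$ and $\Omega$ be as above, and let $\varphi_h$ be a method of order $p$ on $U$ that commutes with $G$ and preserves $I$. Define $T_1,\dots,T_N$ by (\ref{eq:T}), (\ref{eq:chain}) and (\ref{eq:final}), starting from $\omega_0=\mu+\Lie_{\chi X_h}\mu$. Then
\[
\Phi_h=\varphi_h\circ T_1\circ\dots\circ T_N
\]
is a method of order $p$ that commutes with $G$ and preserves $I$. For small $h$ it preserves $\mu$ exactly on a neighbourhood of $\Omega$. The number $N$ and the fields $V_j$ do not depend on $B$, $\varphi_h$, $p$ or $h$.
\end{theorem}

\begin{proof}
Every $\omega_j$ is invariant and equals $\mu+O(h^{p+1})$, so it is positive for small $h$. By (\ref{eq:tau}), each $T_j$ is well defined and equals $\mathrm{id}+O(h^{p+1})$. It is the identity off the support of $\alpha_j$, so it extends smoothly by the identity outside the domain of $V_j$. It commutes with $G$ and preserves $I$. This gives the first assertion.

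Let $T=T_1\circ\dots\circ T_N$. By (\ref{eq:final}) we have $\omega_N=\mu$, so $T^*\omega_0=\mu$ by (\ref{eq:comp}). On the open set where $\chi$ is locally equal to one, (\ref{eq:defect}) gives $\omega_0=\varphi_h^*\mu$. For small $h$, $T$ maps a fixed neighbourhood of $\Omega$ into this set. On that neighbourhood $\Phi_h^*\mu=T^*\varphi_h^*\mu=\mu$. The $V_j$ were built from the tubes and cut-offs alone.
\end{proof}

If $\Omega$ is a union of level sets of $I$, which for $k=0$ means $\Omega=M$, then $\Phi_h$ and its inverse map $\Omega$ to itself. The scheme can then be iterated indefinitely.

Reversing symmetries are added by a composition of the type studied by McLachlan, Quispel and Turner \cite{MQT}. Let $R$ be a reversing symmetry that preserves $\mu$, $I$ and $\Omega$, with $RGR^{-1}=G$ and $R^2\in G$. Put $\Psi=\Phi_{h/2}$ and
\begin{equation}\label{eq:rev}
\tilde\Phi_h=R\Psi^{-1}R^{-1}\Psi .
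\end{equation}
Both $\Psi$ and $R\Psi^{-1}R^{-1}$ equal $e^{hB/2}+O(h^{p+1})$, commute with $G$, and preserve $I$ and $\mu$ near $\Omega$. So $\tilde\Phi_h$ has order $p$ and keeps all these properties. Since $R^2$ commutes with $\Psi$, we also have
\[
R\tilde\Phi_hR^{-1}=\Psi^{-1}R\Psi R^{-1}=\tilde\Phi_h^{-1}.
\]
Every element of $RG$ is therefore preserved as a reversing symmetry.

\begin{corollary}\label{cor:euclid}
Let $B$ be a divergence free field on $\R^n$ and $G$ a closed group of Euclidean motions preserving $B$. Let $I_1,\dots,I_k$ be $G$-invariant first integrals whose gradients are independent on a $G$-compact set $\Omega$. For every $p$ there is a method of order $p$ near $\Omega$, computed with finitely many derivatives, integrals and implicit equations, that preserves the volume, the group $G$ and all the $I_l$. It can be chosen to preserve as well a reversing symmetry $R$ as in (\ref{eq:rev}).
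\end{corollary}

\begin{proof}
A closed group of motions acts properly. The adjoint action of a motion on the Euclidean Lie algebra is block triangular with orthogonal diagonal blocks. Its eigenvalues have modulus one, so its restriction to the Lie algebra of $G$ has determinant $\pm1$. Thus $G$ is unimodular.

Let $U$ be the set where the gradients are independent. Let $z$ be the result of a Runge--Kutta step of order $p$ from $x$. Apply the standard projection \cite{HLW}
\[
\varphi_h(x)=z+\sum_l\nu_l\nabla I_l(z),\qquad I(\varphi_h(x))=I(x).
\]
The Gram matrix of the gradients is invertible on $U$, so there is a unique small solution $\nu=O(h^{p+1})$. By uniqueness $\varphi_h$ commutes with $G$. Theorem~\ref{th:main} and (\ref{eq:rev}) now apply.
\end{proof}

\section{Application to numerical data}\label{sec:data}

\subsection{Fourier representation}

Suppose, as in \cite{LAMC}, that $B$ is a finite Fourier sum on $\R^3$. With the explicit Euler step, $J_h=\det(\mathrm{id}+hDB)=\sum_{\mathbf k}\hat J_{\mathbf k}e^{i\mathbf k\cdot x}$ is again a finite sum. For $m=3$ the scheme (\ref{eq:radial}) becomes
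\[
x'=\lambda x+hB(\lambda x),\qquad
\lambda^3\sum_{\mathbf k}\hat J_{\mathbf k}\,\mathcal E(i\lambda\,\mathbf k\cdot x)=1,
\]
where
\[
\mathcal E(z)=3\int_0^1s^2e^{sz}ds=\frac{3}{z^3}\bigl(e^z(z^2-2z+2)-2\bigr),\qquad\mathcal E(0)=1.
\]
No numerical quadrature is left, and the inverse (\ref{eq:inv}) is in closed form too. Compositions with the adjoint then give closed equations at every order. For a polynomial field the equation for $\lambda$ is polynomial. These schemes treat the field on $\R^3$ and do not keep its periodicity, for which Theorem~\ref{th:main} is needed.

\subsection{Numerical scheme}

For a space group in three dimensions and $k=0$, the construction of Section~\ref{sec:sym} is concrete. The tubes are disjoint unions of congruent balls. The $V_j$ are radial fields in these balls, radial fields in caps of the concentric spheres, and fields along arcs of the circles in those caps. They are fixed once for the group. When first integrals are present, the adapted charts also require solving $I=y$ on each slice.

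A step evaluates the densities $\alpha_j$ from (\ref{eq:X}) and Lemma~\ref{lem:split}, solves the scalar equations (\ref{eq:T}) for $T_N,\dots,T_1$ in turn, and applies $\varphi_h$. Only the $T_j$ whose supports contain the current point are active. Exact preservation assumes exact integrals, as in \cite{FS,Shang,Quispel}. Some use of integrals is to be expected. Tupper has shown that no consistent method using finitely many values of a Hamiltonian and its derivatives preserves both area and energy for all systems with one degree of freedom \cite{Tupper} (see also \cite{MH}).

\section{Applications}\label{sec:appl}

\subsection{ABC flow}

Consider
\[
B=(\sin z+\cos y,\ \sin x+\cos z,\ \sin y+\cos x),
\]
and let $G$ be the group of all Euclidean motions that preserve it. It contains the period lattice and the cyclic permutation of the coordinates. Corollary~\ref{cor:euclid}, with $k=0$ and $\Omega=\R^3$, gives periodic volume preserving schemes of any order that commute with $G$.

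The diagonal $x=y=z=s$ is the fixed set of the permutation, so it is invariant under the scheme. On it the numerical map is $s\mapsto s+h(\sin s+\cos s)+O(h^2)$, with a periodic remainder that is small in $C^1$. For small $h\neq0$ this increasing map has exactly one fixed point near each simple zero of $\sin s+\cos s$, and no others. Every remaining point travels from one fixed point to an adjacent one. The heteroclinic connections along the diagonal, and their images under $G$, thus survive the discretisation.

\subsection{Flow with flux surfaces}

The integrable test field of \cite{LAMC} without mean flow is $(\cos y,\sin x,\cos x-\sin y)$. With $u=y-\pi/2$ it reads
\[
B=(-\sin u,\ \sin x,\ \cos x-\cos u).
\]
It has the integral $I=\cos x+\cos u$ and the symmetry $g(x,u,z)=(-u,x,-z)$. For $0<c<2$, let $\Gamma_c$ be the closed curve $I=c$ around the origin of the $(x,u)$ plane. The measure $d\ell/|\nabla I|$ on $\Gamma_c$ is the time spent by the planar motion, and it is invariant under $g$, whereas $\cos x-\cos u$ is odd. The displacement in $z$ over one turn is therefore zero. This explains the closed lines observed in \cite{LAMC}.

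Let $G$ be generated by $g$, the periods in $x$ and $u$, and all translations in $z$. Take $\Omega=\{c_1\le I\le c_2\}$ with $0<c_1<c_2<2$. The scheme of Corollary~\ref{cor:euclid} has the form
\[
(x,u,z)\mapsto\bigl(\Pi(x,u),\,z+\zeta(x,u)\bigr),\qquad \zeta(-u,x)=-\zeta(x,u).
\]
The map $\Pi$ preserves area and $I$. It thus maps each $\Gamma_c$ to itself and preserves $d\ell/|\nabla I|$, and $\zeta$ has zero mean for this invariant measure. So no tracer crosses a flux surface, and the average numerical drift in $z$ vanishes on every surface. Where the rotation number of $\Pi$ is irrational, unique ergodicity shows that the mean drift vanishes on every orbit.

\subsection{Poincar\'e sections}

Suppose that the field has a closed connected global section $\Sigma$, as happens in a periodic box when $B_z>0$. The return map preserves the flux density $\nu$ of $B$ through $\Sigma$. Let $\tilde P$ be any diffeomorphism approximating this map and commuting with a compact group that preserves $\nu$. The defect $\sigma=\nu-\tilde P^*\nu$ is invariant and has zero integral, so Lemma~\ref{lem:split}(b) writes it in the form (\ref{eq:splitdef}).

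If $\sigma$ is small in $C^1$, the chain (\ref{eq:chain}) starting at $\omega_0=\tilde P^*\nu$ is positive and ends at $\nu$. Then $\tilde P\circ T_1\circ\dots\circ T_N$ preserves the flux of the original field exactly and commutes with the group. It differs from $\tilde P$ by $O(\|\sigma\|_\infty)$.

\section{Conclusion}

Exact volume preservation does not require a choice of axes. One scalar equation turns any Runge--Kutta method into a volume preserving one that commutes with all linear maps, with no change of chart and no restriction at the nulls. Finitely many such equations give schemes of any order that also keep a prescribed closed group of motions, its reversing extension and a set of independent invariant first integrals.

Some limits should be stated. The group must be known in Theorem~\ref{th:main}, and critical points of the integrals are covered only by Proposition~\ref{prop:split}. The equivariant corrections are not local, so we make no claim about the existence of volume preserving aromatic methods. Finally, the results are exact statements about the schemes. Their cost has not been measured, and we expect the radial formula to be much cheaper than the general construction.

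\end{document}
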